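\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\iu{{\rm i}}
\def\db{\bar\partial}
\def\bigO{{\mathcal O}}
\def\A{{\mathcal A}}
\def\Sum{{\mathcal S}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\bF{{\mathbf F}}

\title[Nonlinear $q$-Difference-Differential Equations]{Summation of Formal Solutions of Nonlinear $q$-Difference-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an equation contains both derivatives and rescaled arguments, its formal solutions mix factorial divergence with divergence of size $q^{-n^2/2}$. In general neither multisummation nor $q$-Borel--Laplace summation applies to them. We construct one summation that extends multisummation and the Gaussian $q$-Borel--Laplace sum, and that commutes with products, derivatives and composition. We prove that it sums every formal power series solution of every scalar analytic equation, linear or not, whose deviating arguments have distinct positive multipliers. There are finitely many Stokes directions, and they are read off from the linearised equation.
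\end{abstract}

\section{Introduction}\label{S:intro}

Meikle and Olde Daalhuis \cite{MOD} resum the divergent solution of a second-order linear $q$-difference equation, $0<q<1$, and determine its Stokes phenomenon. For differential equations, the corresponding question has a general answer: formal solutions of nonlinear equations are multisummable \cite{Bra}, and the sum respects algebraic and differential operations. Our aim is a theorem of the same kind for equations in which derivatives, several rescalings and nonlinear terms occur together.

A new summation is needed even in simple cases. The pantograph equation
\begin{equation}\label{panto}
y'''(z)=y(z/q)\qquad\text{has the solution}\qquad \hat y=\sum_{n\ge0}\frac{q^{-3n(n-1)/2}}{(3n)!}z^{3n}.
\end{equation}
This series is not Gevrey. Its $q$-Borel transform of matching order is a rescaling of $\sum t^{3n}/(3n)!$, which grows exponentially along every ray, so the $q$-Laplace integral diverges in every direction.

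\subsection{Notation}
We write $z=\e^{-x}$, $x=X+\iu Y$, $D=\partial/\partial X$ and $\db=\partial/\partial\bar x$. On holomorphic functions $D=-z\,{\rm d}/{\rm d}z$. A \emph{positive germ} is an analytic germ $\varphi(z)=qz+\bigO(z^2)$ with multiplier $q>0$. In the variable $x$ it reads $\varphi(x)=x+h+\bigO(\e^{-x})$, with $h=-\ln q$.

All estimates are for $X$ large enough. We write $f\prec\omega$ if $f$ is smooth, and $f$ and each of its partial derivatives in $X,Y$ are $\bigO(\omega)$. A function is \emph{$k$-flat} if $f\prec\exp(-c\,\e^{kX})$ for some $c>0$, and $\infty$-flat if it is zero. We use the domains
\[
Q_M=\{X-|Y|>M\sqrt X\},\quad M\ge1,\qquad S_k(\varepsilon)=\Big\{|Y|<\frac\pi{2k}+\varepsilon\Big\}.
\]
On $Q_M$ we have $X^2-Y^2\ge X^{3/2}$.

\subsection{The equation and its formal solution}
Let $\varphi_1,\dots,\varphi_N$ be positive germs with pairwise distinct multipliers. No arithmetic relation between the multipliers is assumed, and the germs need not commute. We consider
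\begin{equation}\label{main}
F\Big(z,\big(y^{(m)}(\varphi_j(z))\big)_{1\le j\le N,\ 0\le m\le m_{\max}}\Big)=0,
\end{equation}
with a formal solution $\hat y\in\C[[z]]$. We assume only that $F$ is analytic near the point $(0,(\hat y^{(m)}(0))_{j,m})$ and is not identically zero.

\subsection{Main results}

\emph{(i) One summation for both kinds of divergence.} For every $d\in\R$ we define in \S\ref{S:def} a set $\C\{z\}_d\subset\C[[z]]$ of series that are \emph{summable in the direction $d$}. The definition refers to no equation and to no value of $q$.

\begin{theorem}\label{T:sum}
Each $\hat f\in\C\{z\}_d$ has a unique sum $\Sum_d\hat f$. It is holomorphic and asymptotic to $\hat f$ on a sector bisected by $\arg z=d$. Moreover:
\begin{enumerate}
\item[(a)] The set $\C\{z\}_d$ is stable under differentiation, composition with positive germs, division by $z$ when $\hat f(0)=0$, and substitution $G(z,\hat f^1,\dots,\hat f^p)$ into analytic germs. The map $\Sum_d$ commutes with these operations. In particular, it is an injective algebra morphism.
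\item[(b)] $\Sum_d$ extends classical multisummation in the direction $d$. For every $q\in(0,1)$ it also extends the one-level $q$-Borel--Laplace summation with Gaussian kernel.
\end{enumerate}
\end{theorem}

\emph{(ii) Every formal solution is summable.} In \S\ref{S:newton} we attach to the linearised equation finitely many \emph{Newton levels} $(\kappa,\mu)$ and \emph{slopes} $k$. They correspond to exponentially small terms of the sizes
\[
\exp\big(-\tfrac12\kappa X^2-\mu X\ln X\big)\qquad\text{and}\qquad\exp\big(-c|z|^{-k}\big).
\]
Each carries an explicit polynomial, and the roots of these polynomials determine a set $\Sigma$ of singular directions. This set is $2\pi$-periodic and finite modulo $2\pi$.

\begin{theorem}\label{T:main}
Every formal solution $\hat y$ of \eqref{main} is summable in every direction $d\notin\Sigma$, and $\Sum_d\hat y$ solves \eqref{main}.
\end{theorem}

\emph{(iii) The Stokes phenomenon.}

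\begin{theorem}\label{T:stokes}
Up to analytic continuation, $\Sum_d\hat y$ depends only on the component of $\R\setminus\Sigma$ that contains $d$. If there are no slopes, then $\Sum_d\hat y\sim\hat y$ for all $\arg z$. For $d\in\Sigma$, the jump $\Sum_{d+}\hat y-\Sum_{d-}\hat y$ on the ray $\arg z=d$ is
\[
\bigO\big(\exp(-\tfrac12\kappa X^2-\mu X\ln X+CX)\big),\qquad X=-\ln|z|,
\]
where $(\kappa,\mu)$ is the lowest Newton level for which $d$ is singular. If there is no such level, the jump is $\bigO(\exp(-c|z|^{-k}))$, where $k$ is the least slope for which $d$ is singular. The series $\hat y$ converges if and only if all jumps vanish.
\end{theorem}

\subsection{Related work and organisation}
For ordinary differential equations, multisummability is due to Braaksma \cite{Bra}, with another proof in \cite{RS}. For linear $q$-difference equations, the Gaussian summation goes back to Ramis \cite{Ram} and Zhang \cite{Z99}, and several levels are treated by Marotte and Zhang \cite{MZ}. A discrete summation underlies the classification in \cite{RSZ}. Dreyfus and Zhang \cite{DZ} prove a product theorem for two one-level series, and the first $q$-Painlev\'e equation is studied in \cite{JOD}.

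For equations that mix derivatives and rescalings, the general result known to us is Zhang's bound on the coefficients \cite{Z98}. Particular families are treated in \cite{KM,Z12} (the pantograph equation) and in \cite{TY,LM,IM} (equations in several variables). Mallet-Paret and Nussbaum \cite{MPN} show that such divergent series occur at expansive fixed points of variable delays. We know of no earlier summability theorem for \eqref{main}, even when it is linear.

Our definition adapts the quasi-functions and the relative Watson lemma of Malgrange and Ramis \cite{MR}, written with almost holomorphic functions as in \cite{Dyn}. The idea of fixing a direction by the growth in $\arg z$ comes from \cite{Z99}. That $q$-levels add under products is visible in \cite{MZ,DZ}.

We do not treat systems, multipliers that are not positive, or distinct germs with equal multipliers. The last case contains ordinary difference equations. We also do not compare $\Sum_d$ with the iterated transforms of \cite{MZ}.

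The sum is defined in \S\ref{S:def}, and Theorem~\ref{T:sum} is proved in \S\ref{S:watson}. The equation is prepared in \S\ref{S:newton}. We pass the $q$-levels in \S\ref{S:qlevels} and the slopes in \S\ref{S:slopes}. The other two theorems follow in \S\ref{S:proofs}, and \S\ref{S:examples} gives examples. The appendices contain the comparison with known sums and a coefficient bound.

\section{Definition of the sum}\label{S:def}

A \emph{level} is a pair $\lambda=(\kappa,\mu)$ with $\kappa=\kappa(\lambda)>0$ and $\mu\in\R$. We order $\R^2$ lexicographically and put
\[
\Phi_\lambda(x)=\tfrac12\kappa x^2+\mu x\ln x,\qquad a_\lambda(X)=\Phi_\lambda(X),\qquad b_\lambda(Y)=\tfrac12\kappa Y^2+\tfrac\pi2\mu|Y|.
\]
We have $0\le X\ln(|x|/X)\le\varepsilon|Y|+C_\varepsilon X$ and $Y\arg x=\frac\pi2|Y|+\bigO(X)$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{separate}
|\Re\Phi_\lambda(x)-a_\lambda(X)+b_\lambda(Y)|\le\varepsilon|Y|+C_\varepsilon X .
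\end{equation}

Let $V(\nu,\lambda)$ be the space of functions on a right half-plane such that
\begin{equation}\label{V}
f\prec\exp\big(-a_\lambda(X)+CX+b_\nu(Y)-\varepsilon|Y|\big)\qquad\text{for some }C\text{ and }\varepsilon>0 .
\end{equation}
We allow $\nu=0$, in which case the terms in $Y$ are omitted, and also $\nu=\lambda=0$. These spaces increase with $\nu$, decrease with $\lambda$, and satisfy
\[
V(\nu,\lambda)\,V(\nu',\lambda')\subset V(\nu+\nu',\lambda+\lambda').
\]
They are stable under $D$, multiplication by $z^{\pm1}$ and composition with positive germs. Every $f\in V(\lambda,\lambda)$ satisfies
\begin{equation}\label{onQ}
f\prec\e^{-t(X^2-Y^2)}\quad\text{on }Q_1,\qquad t<\kappa(\lambda)/2 .
\end{equation}

Let $\A$ be the algebra of functions that are smooth near $z=0$ and satisfy $\db f\prec\e^{-cX^2}$ for some $c>0$. The Taylor series of such a function lies in $\C[[z]]$.

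A \emph{scale} is a nonempty additive semigroup $\Gamma$ of levels that has only finitely many elements with $\kappa$ below any given bound. We write $\lambda^+$ for the successor of $\lambda$ in $\Gamma\cup\{0\}$. Note that $\lambda^+\le\lambda+0^+$.

\begin{definition}\label{D:sum}
A \emph{tower} for $\hat f$ consists of $f_0\in\A$ with Taylor series $\hat f$, and functions $f_\lambda\in V(\lambda,\lambda)$, $\lambda\in\Gamma$, whose partial sums $f_{\le\lambda}=\sum_{0\le\nu\le\lambda}f_\nu$ satisfy
\begin{equation}\label{tower}
\db f_{\le\lambda}\in V(\lambda,\lambda^+),\qquad\lambda\in\Gamma\cup\{0\}.
\end{equation}
The series $\hat f$ is \emph{summable in the direction $0$} if there are a tower, orders $0<k_1<\dots<k_r<k_{r+1}=\infty$ with $r\ge0$, a function $f^{(0)}$ on some $Q_M$, and functions $f^{(n)}$ on strips $S_{k_n}(\varepsilon)$, such that:
\begin{enumerate}
\item[(S1)] for every $t$, we have $f^{(0)}-f_{\le\lambda}\prec\e^{-t(X^2-Y^2)}$ on $Q_M$ for all large $\lambda$;
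\item[(S2)] $\db f^{(n)}$ is $k_{n+1}$-flat on the domain of $f^{(n)}$, for $0\le n\le r$;
\item[(S3)] $f^{(n)}-f^{(n-1)}$ is $k_n$-flat on $S_{k_n}(\varepsilon)$, for $1\le n\le r$.
\end{enumerate}
The sum is $\Sum_0\hat f=f^{(r)}$. For the direction $d$ we use the variable $x$ given by $z=\e^{\iu d}\e^{-x}$.
\end{definition}

Thus we start from a single-valued function that is nearly holomorphic, and we remove its defect one level at a time. The correction at level $\lambda$ must grow strictly more slowly in $Y$ than $\e^{-\Phi_\lambda}$ does, and this makes it unique up to flatter terms.

The sum is holomorphic by (S2), and it is asymptotic to $\hat f$. We may enlarge the scale by inserting zero terms. We may also insert an order by repeating one of the functions $f^{(n)}$. Hence finitely many summable series can always be described with a common scale and common orders.

\section{Watson lemmas and the algebra of summable series}\label{S:watson}

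We use the Cauchy--Pompeiu formula
\begin{equation}\label{CP}
G(x_0)=-\frac1\pi\iint\frac{\db G(x)}{x-x_0}\,{\rm d}X\,{\rm d}Y
\end{equation}
for functions $G$ that decay at infinity, together with three standard consequences.
\begin{enumerate}
\item[(C1)] Bounds for $f$ and for the derivatives of $\db f$ on a disc bound the derivatives of $f$ at its centre.
\item[(C2)] On a disc, $f$ is a holomorphic function plus a function whose derivatives are bounded by those of $\db f$ on a slightly larger disc. So an operator that kills holomorphic functions is controlled by $\db f$.
\item[(C3)] Let $\varrho$ be a smooth radial function of integral $1$, supported in the unit disc. Then $f-f*\varrho$ is bounded at each point by a constant times the supremum of $|\db f|$ on the unit disc about that point.
\end{enumerate}

For a fixed level $\lambda$ and $t\in\R$, let
\[
E_t=\{f:\ \e^{\Phi_\lambda+tx}f\prec\e^{-\varepsilon|x|}\text{ on a half-plane, for some }\varepsilon>0\}.
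\]
By \eqref{separate}, $V(\lambda,\lambda)=\bigcup_tE_t$. Also, $f\in V(\lambda,\lambda')$ means that $\e^{\Phi_\lambda}f\prec\exp(-a_{\lambda'-\lambda}(X)+CX-\varepsilon|Y|)$.

\begin{lemma}\label{L:watson}
\begin{enumerate}
\item[(a)] If $f\in\A$ has zero Taylor series, then $f\prec\e^{-cX^2}$ for some $c>0$.
\item[(b)] Let $f\in V(\lambda,\lambda)$. If $\db f\in E_t$, then $f\in E_t$. If $\db f\in V(\lambda,\lambda')$ with $\lambda'>\lambda$, then $f\in V(\lambda,\lambda')$.
\item[(c)] Suppose that on $Q_M$ we have $f\prec\e^{-t(X^2-Y^2)}$ for every $t$, and that $\db f$ is $k$-flat, $k<\infty$. Then $f$ is $k/2$-flat for $|Y|<X/3$.
\item[(d)] Suppose that on $S_k(\varepsilon)$ the function $f$ is $k$-flat and $\db f$ is $k'$-flat, where $k<k'\le\infty$. Then $f$ is $k'$-flat on some $S_k(\varepsilon')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (C1), it suffices to bound $f$ itself. Below, $\chi$ is a cut-off function with bounded gradient.

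(a) Apply \eqref{CP} in the variable $z$ to $\chi z^{-n}f$. If $\db f=\bigO(\e^{-cX^2})$, this gives $|f|\le C\exp(-nX+Cn+n^2/4c)$. Take $n=\lfloor2cX\rfloor$.

(b) Let $G=\chi(X)\e^{\Phi_\lambda}f$, where $\chi$ cuts off to a half-plane. If $\Re s$ is very negative and $|\Im s|$ is small, then \eqref{CP} gives
\begin{equation}\label{CPs}
G(x_0)=-\frac1\pi\iint\frac{\db G(x)\,\e^{s(x-x_0)}}{x-x_0}\,{\rm d}X\,{\rm d}Y .
\end{equation}
The right-hand side is holomorphic in $s$ wherever the integral converges, so the identity persists there. In the first case this region contains $\{\Re s<t+2\delta,\ |\Im s|<2\delta\}$ for some $\delta>0$. Take $s=t+\delta\mp\iu\delta$, where $\pm$ is the sign of $Y_0$.

In the second case $|\db G|\le C\e^{-a(X)-2\delta|Y|}$, where $a=a_{\lambda'-\lambda}-CX$ is convex for large $X$ and $a'\to\infty$. Take $s=a'(X_0)-1\mp\iu\delta$. Convexity gives $|G(x_0)|\le C\exp(-a(X_0)+X_0-\delta|Y_0|)$.

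(c) Let $\chi$ be supported in $Q_{M+1}\cap\{X>R\}$ and equal to $1$ on $Q_{M+2}\cap\{X>R+1\}$. Put $\Psi=x^2-6(M+2)x^{3/2}$. On $Q_M$ we have $\Re x^{3/2}\ge X^{3/2}/3$. Hence $\Re\Psi\le X^2-Y^2$ there, and $\Re\Psi\le C$ on the support of $\db\chi$. Formula \eqref{CP} for $\chi f\e^{t\Psi}$ gives, for all $t>0$,
\[
|f(x_0)|\le C\e^{-t\Re\Psi(x_0)}\Big(\e^{Ct}+\sup_{X>R}\exp\big(tX^2-c\,\e^{kX}\big)\Big).
\]
Let $|Y_0|\le X_0/2$ and $t=\e^{kX_0/2}$. Then $\Re\Psi(x_0)\ge0.7X_0^2$. The exponent in the supremum is negative for $X\ge0.8X_0$, and it is at most $0.64\,tX_0^2$ otherwise. So $|f(x_0)|\le C\e^{-t}$.

(d) Use the variable $w=\e^{kx}$, and put $p=k'/k$. For small $\eta$, let $\chi$ be supported in $\{|w|\ge R,\ |\arg w|\le\frac\pi2+2\eta\}$ and equal to $1$ on $\{|w|\ge R+1,\ |\arg w|\le\frac\pi2+\eta\}$. Formula \eqref{CPs}, for $G=\chi f$ in the variable $w$, holds for small $|s|$. It extends to $|\arg s|<\eta$, because then $\Re(sw)\le0$ on the lateral parts of the support of $\db\chi$. For $|\arg s|\le\eta/2$ we get
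\[
|f(w_0)|\le C\exp\big(-\Re(sw_0)+C|s|+C|s|^{p/(p-1)}\big),
\]
and the last term is absent if $p=\infty$. If $|\arg w_0|\le\frac\pi2+\frac\eta4$, one of the choices $\arg s=\pm\eta/2$ gives $\Re(sw_0)\ge|sw_0|\sin\frac\eta4$. Take $|s|=\delta|w_0|^{p-1}$ with $\delta$ small, or let $|s|\to\infty$ if $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sum}]
We may take $d=0$. The difference of two sets of data for $\hat f$ is a set of data for the zero series. So for uniqueness let $\hat f=0$. By Lemma~\ref{L:watson}(a), after enlarging the scale, $f_0\in V(0,0^+)$. By (b) and induction,
\begin{equation}\label{zero}
f_{\le\lambda}\in V(\lambda,\lambda^+)\qquad\text{for all }\lambda .
\end{equation}
We may assume $r\ge1$. By \eqref{onQ}, (S1) and (c), $f^{(0)}$ is $k_1/2$-flat on every strip. By (d) it is $k_1$-flat on some $S_{k_1}(\varepsilon)$. Then (S3) and (d) show successively that $f^{(n)}$ is $k_{n+1}$-flat. Hence $f^{(r)}=0$.

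Applying $D$, composing with a positive germ and dividing by $z$ all preserve Definition~\ref{D:sum}, term by term. Now let $G$ be analytic, and let $f=(f^1,\dots,f^p)$ have towers on a common scale. With a formal variable $s$, expand about $f_0$:
\begin{equation}\label{expand}
G\Big(z,\sum_\lambda s^\lambda f_\lambda\Big)=\sum_\lambda s^\lambda g_\lambda,\qquad
\frac{\partial G}{\partial f^j}\Big(z,\sum_\lambda s^\lambda f_\lambda\Big)=\sum_\lambda s^\lambda g^j_\lambda .
\end{equation}
Then $g_0,g_0^j\in\A$ and $g_\lambda,g^j_\lambda\in V(\lambda,\lambda)$. The chain rule gives
\begin{equation}\label{chain}
\db g_{\le\lambda}=\sum_j\sum_{0\le\nu\le\lambda}g^j_\nu\;\db f^j_{\le\lambda-\nu}.
\end{equation}
Let $\nu'$ be the largest element of $\Gamma\cup\{0\}$ with $\nu+\nu'\le\lambda$. Then $\nu+\nu'^+\ge\lambda^+$, so the term of index $\nu$ lies in $V(\nu+\nu',\nu+\nu'^+)\subset V(\lambda,\lambda^+)$. Thus $(g_\lambda)$ is a tower. Taylor's formula and \eqref{onQ} give
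\begin{equation}\label{taylor}
G(z,f_{\le\lambda})-g_{\le\lambda}\prec\e^{-t(X^2-Y^2)}\quad\text{on }Q_1,\qquad t<\kappa(\lambda)/2 .
\end{equation}
So the functions $G(z,f^{(n)})$ satisfy (S1)--(S3). This proves (a). Part (b) is proved in Appendix~\ref{A:compare}.
\end{proof}

\section{The Newton data}\label{S:newton}

\subsection{Preparation}
We first rewrite \eqref{main} as
\begin{equation}\label{prepared}
\bF(y):=F\big(z,(J_\tau y)_{\tau\in I}\big)=0,\qquad J_\tau y=(D^{m_\tau}y)\circ\varphi_\tau ,
\end{equation}
where $I$ is a finite set of distinct pairs $\tau=(m_\tau,\varphi_\tau)$, called \emph{terms}. If the equation is not already of this form, replace $y$ by a Taylor polynomial of $\hat y$ plus $z^{m_{\max}}$ times a new unknown without constant term. For $z\ne0$ this changes the arguments of $F$ by an invertible affine map, so the new $F$ is not zero. By Theorem~\ref{T:sum}, it suffices to treat the new unknown.

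Next we arrange that all the series $(\partial_\tau F)(z,J\hat y)$ are nonzero. Among all nonzero analytic relations \eqref{prepared} satisfied by $\hat y$, choose one with $I$ minimal under inclusion, and let $\tau\in I$. Suppose that every $\partial_\tau^nF$ vanished along $\hat y$. By Taylor's formula, $F$ would still vanish with its $\tau$th argument left free. Its Taylor coefficients in that argument would be relations not involving $\tau$, and one of them is nonzero. This contradicts minimality. So some $\partial_\tau^{n}F$ is a relation whose $\tau$th partial derivative does not vanish along $\hat y$. A generic linear combination of these relations has this property for all $\tau$ at once.

From now on $F$ is this combination, and
\[
(\partial_\tau F)(z,J\hat y)=\gamma_\tau z^{i_\tau}+\cdots,\qquad\gamma_\tau\ne0,\qquad h_\tau=-\ln\varphi_\tau'(0).
\]
Once $\hat y$ is known to be summable, Theorem~\ref{T:sum} shows that its sum solves the original equation.

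\subsection{Levels, slopes and singular directions}
Put
\[
\ell_\tau(\lambda)=(-i_\tau,m_\tau)-h_\tau\lambda\in\R^2 .
\]
The \emph{edge} at $\lambda$ is the set of terms that maximise $\ell_\tau(\lambda)$. We call $\lambda$ a \emph{Newton level} if the edge has more than one term. Terms with equal $h_\tau$ have different $m_\tau$. So there are finitely many Newton levels, and the terms of an edge have distinct $h_\tau$ and distinct $i_\tau$. The direction $d$ is \emph{singular for $\lambda$} if
\begin{equation}\label{Plambda}
P_\lambda(\zeta)=\sum_{\tau\in\text{edge}}\gamma_\tau(-\kappa)^{m_\tau}\e^{-\kappa h_\tau^2/2}\zeta^{i_\tau}
\end{equation}
has a nonzero root of argument $d$. This can happen only at Newton levels.

Now consider only the terms with the smallest $h_\tau$, and index them by $m$. The \emph{slopes} $0<k_1<\dots<k_r$ are the values of $k>0$ for which $km-i_m$ is maximised more than once. The direction $d$ is \emph{singular for the slope $k$} if
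\begin{equation}\label{Pk}
P_k(\xi)=\sum\gamma_m(-k\xi)^m,
\end{equation}
summed over the maximising $m$, has a nonzero root of argument $kd$ modulo $2\pi$.

Let $\Sigma$ be the set of all singular directions. Rotating $z$ by $\e^{\iu d}$ multiplies $\gamma_\tau$ by $\e^{\iu di_\tau}$ and moves the direction $d$ to $0$. Hence $\Sigma$ is $2\pi$-periodic, and it is clearly discrete. Composing the equation with $\varphi_\tau^{-1}$ shifts all $h_\tau$ equally and rescales the variables in \eqref{Plambda} and \eqref{Pk} by positive factors. So we may make any one $\varphi_\tau$ the identity without changing $\Sigma$.

We shall need one more observation. Let $\tau_0$ be the term of the edge at $\lambda$ with the least $h_\tau$, and suppose that no Newton level lies strictly between $\lambda$ and $\lambda'>\lambda$. Then
\begin{equation}\label{edge}
\text{$\tau_0$ is on the edge at $\lambda'$, and all other terms of that edge have $h_\tau<h_{\tau_0}$.}
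\end{equation}
Indeed, as the level rises, only terms with $h_\tau<h_{\tau_0}$ gain on $\tau_0$. The first level at which one of them draws equal is a Newton level.

\section{Construction of the tower}\label{S:qlevels}

\subsection{Averages}
Terms with deviating arguments may contain more derivatives than the dominant term. To avoid losing derivatives, we replace them by Cauchy integrals. An \emph{average} is an operator
\[
Kf(x)=\int k(x,\xi)\,f(\psi(x,\xi))\,{\rm d}m(\xi),
\]
with $\psi$ locally biholomorphic in $x$. It satisfies $\db Kf=K^\sharp\db f+K^\flat f$, where $K^\sharp$ and $K^\flat$ have the kernels $k\overline{\psi_x}$ and $\db k$. Similarly $\db J_\tau=J_\tau^\sharp\db$. The basic example is the \emph{circle average}
\[
C_nf(x)=\frac{n!}{\rho(x)^n}\int_0^1f\big(x+\rho(x)\e^{2\pi\iu\xi}\big)\e^{-2\pi\iu n\xi}\,{\rm d}\xi,
\]
with a holomorphic radius $\rho(x)$. It equals $f^{(n)}$ when $f$ is holomorphic.

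Let $B(\omega)$ be the space of continuous functions that are $\bigO(\omega)$. We call $K$ \emph{small} for $\omega$ if $\int|k|\max(1,|\psi_x|)\,\omega(\psi)\,{\rm d}m\le\omega/2$. Let $0\le\chi\le1$, and let $K$ be small for both $\omega_0$ and $\omega_1$ on the support of $\chi$. The Neumann series gives
\begin{equation}\label{neumann}
\beta\in B(\omega_0),\quad\beta-\chi K^\sharp\beta\in B(\omega_1)\quad\Longrightarrow\quad\beta\in B(\omega_1),
\end{equation}
and the same holds with $K$ in place of $K^\sharp$.

\subsection{The scale}
Appendix~\ref{A:bound} provides $y_0\in\A$ with Taylor series $\hat y$. By Lemma~\ref{L:watson}(a), $\bF(y_0)\prec\e^{-cX^2}$. Fix an integer $A\ge2$ with
\[
\sum_{n\ge1}\binom{m_\tau}{n}n!\,A^{-n}\le\frac1{20}\qquad\text{for all }\tau .
\]
Let $\Gamma$ be generated by the Newton levels and the levels $(n\kappa_0,0)$, $n\ge A$. We take $\kappa_0$ so small that $0^+=(A\kappa_0,0)$ and $\db y_0,\bF(y_0)\in V(0,0^+)$. For $\lambda=(\kappa,\mu)\in\Gamma$ and $\lambda^+=(\kappa^+,\mu^+)$, we then have
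\begin{equation}\label{gap}
\kappa^+-\kappa\le\kappa/A,\qquad\kappa^+-\kappa<\kappa(0^+).
\end{equation}
None of these choices depends on the direction.

\subsection{The inductive step}

\begin{proposition}\label{P:tower}
Let $\lambda\in\Gamma$. Suppose that $y_\nu\in V(\nu,\nu)$ are given for $0<\nu<\lambda$, and that \eqref{tower} holds for all levels below $\lambda$. If the direction $0$ is not singular for $\lambda$, then there is $y_\lambda\in V(\lambda,\lambda)$ with $\db y_{\le\lambda}\in V(\lambda,\lambda^+)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear problem.} Put $y=y_{<\lambda}$, $L_\tau=(\partial_\tau F)(z,Jy_0)$, $L=\sum L_\tau J_\tau$ and $L^\sharp=\sum L_\tau J^\sharp_\tau$. Note that $\db L_\tau\in V(0,0^+)$. Form the expansion \eqref{expand} of $F$ along the functions $J_\tau y_\nu$, taking $y_\nu=0$ for $\nu\ge\lambda$, and put $g=g_{\le\lambda}$. The induction that gave \eqref{zero} shows that $g_{<\lambda}\in V(\lambda,\lambda)$. In \eqref{chain}, the terms with $\nu>0$ involve only levels below $\lambda$. Therefore
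\begin{equation}\label{state}
\db y,\ g\in V(\lambda,\lambda),\qquad\db g-L^\sharp\db y\in V(\lambda,\lambda^+).
\end{equation}
These relations persist when $(y,g)$ is replaced by $(y+u,g+Lu)$ with $u\in V(\lambda,\lambda)$. We shall reach $\db y\in V(\lambda,\lambda^+)$ by finitely many such replacements.

Let $\tau_0$ be as in \eqref{edge}, and write $m_0=m_{\tau_0}$. We compose $L$ and $g$ with $\varphi_{\tau_0}^{-1}$ and divide them by $z^{i_{\tau_0}}$. So we may assume that $\varphi_{\tau_0}$ is the identity and $i_{\tau_0}=0$. Then $i_\tau+\kappa h_\tau\ge0$ for all $\tau$, and hence $L^\sharp E_t\subset E_t$. By \eqref{state} and Lemma~\ref{L:watson}(b),
\begin{equation}\label{gEt}
\db y\in E_t\quad\Longrightarrow\quad g\in E_t .
\end{equation}

\emph{Step 2: conjugation.} Assume $\db y\in E_t$, and put $\Phi=\Phi_\lambda+tx$. Let $\Omega=\{X>R+(1+|Y|)^{1/3}\}$. We write $o(1)$ for a quantity that tends to $0$ uniformly on $\Omega$ as $R\to\infty$. On $\Omega$ we have $\ln|x|=\bigO(\ln X)$ and $|x|\e^{-X}=o(1)$. The Leibniz rule gives
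\begin{equation}\label{conj}
L_\tau J_\tau(\e^{-\Phi}f)=\e^{-\Phi}\sigma_\tau\cdot\Big(f+\sum_{n=0}^{m_\tau}e_{\tau n}D^nf\Big)\circ\varphi_\tau .
\end{equation}
Here the $e_{\tau n}$ are holomorphic, $e_{\tau0}=o(1)$, and $e_{\tau n}=\binom{m_\tau}n(-\kappa x)^{-n}(1+o(1))$ for $n\ge1$. Further,
\begin{align*}
\sigma_\tau&=L_\tau\,\e^{\Phi-\Phi\circ\varphi_\tau}(-\Phi'\circ\varphi_\tau)^{m_\tau}
=\pi_\tau(t)\,\e^{-(i_\tau+\kappa h_\tau)x}x^{m_\tau-\mu h_\tau}(1+o(1)),\\
\pi_\tau(t)&=\gamma_\tau(-\kappa)^{m_\tau}\exp\big(-\tfrac12\kappa h_\tau^2-(\mu+t)h_\tau\big).
\end{align*}
Thus $\sigma_\tau/x^{m_0}$ is $\pi_\tau(t)+o(1)$ for terms on the edge, and $o(1)$ for the others. On the edge $h_\tau=-i_\tau/\kappa$, so
\begin{equation}\label{nonzero}
\pi(t):=\sum_{\tau\in\text{edge}}\pi_\tau(t)=P_\lambda\big(\e^{(\mu+t)/\kappa}\big)\ne0 .
\end{equation}
This is the only place where the hypothesis on the direction is used.

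\emph{Step 3: one correction.} In Steps 4 and 5 we replace the bracket in \eqref{conj} by an average with holomorphic kernel. This average samples $f$ within a bounded distance of $x$, and it has the same value when $f$ is holomorphic. It defines operators $\tilde J_\tau$, and we write
\[
\sum L_\tau\tilde J_\tau(\e^{-\Phi}f)=\e^{-\Phi}\sigma\,(f-Kf),
\]
where $\sigma$ is a nonzero constant times $x^{m_0}$. In each case $K$ will be small on $\Omega$ for $\omega_0=\e^{-\varepsilon|x|}$ and for a second weight $\omega_1$, once $\varepsilon$ is small and $R$ is large.

Let $\chi$ have bounded gradient, be supported in $\Omega$ and equal $1$ on $\Omega+2$. The weight $\omega_1$ will satisfy:
\begin{enumerate}
\item[(W1)] $\omega_0=\bigO(\omega_1)$ outside $\Omega+2$;
\item[(W2)] on $\Omega$, the functions $\e^{\Phi}\sigma^{-1}(\db g-L^\sharp\db y)$ and $\omega_0\,\e^{-a_{0^+}(X)+CX}$ are $\bigO(\omega_1)$, the latter for every $C$.
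\end{enumerate}
Put
\[
\alpha=\e^\Phi\db y,\qquad G=\e^\Phi\sigma^{-1}\Big(g-\sum L_\tau(J_\tau-\tilde J_\tau)y\Big).
\]
By \eqref{gEt} and by (C2) applied to $\e^\Phi y$, both $\alpha$ and $G$ lie in $B(\omega_0)$ for small $\varepsilon$. The only non-holomorphic factors in the kernels are the $L_\tau$. So by (W2), on $\Omega$,
\[
\db G=(1-K^\sharp)\alpha+G_1,\qquad G_1\in B(\omega_0)\cap B(\omega_1),
\]
and $K^\flat$ maps $B(\omega_0)$ into $B(\omega_0)\cap B(\omega_1)$.

Solve $v=\chi(Kv-G)$ by iteration. The iterates converge in $B(\omega_0)$ together with their $\db$-derivatives, taken in the sense of distributions. The function $\beta=\alpha+\db v$ satisfies
\[
\beta-\chi K^\sharp\beta=(1-\chi)\alpha+(\db\chi)(Kv-G)+\chi(K^\flat v-G_1).
\]
By (W1) the right-hand side is in $B(\omega_1)$. So $\beta\in B(\omega_1)$ by \eqref{neumann}. We now replace $y$ by $\e^{-\Phi}\big((\e^\Phi y+v)*\varrho\big)$. By (C3) this changes $y$ by an element of $E_t$, and the new function satisfies
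\begin{equation}\label{gain}
\e^\Phi\db y=\beta*\varrho\prec\sup_{|x'-x|\le1}\omega_1(x').
\end{equation}

\emph{Step 4: increasing $t$.} In \eqref{conj}, replace $D^n$ by $C_n$ with radius $1$. These terms contribute $o(1)$ to $K$. For a large constant $\rho$, replace the remaining $f\circ\varphi_\tau$ by
\[
f(x)+\int_0^1f\big(x+\rho\e^{2\pi\iu\xi}\big)\frac{\varphi_\tau(x)-x}{\rho\e^{2\pi\iu\xi}-\varphi_\tau(x)+x}\,{\rm d}\xi ,
\]
which is Cauchy's formula. Take $\sigma=\pi(t)x^{m_0}$, as \eqref{nonzero} allows. Then the kernel of $K$ has total mass $\bigO(1/\rho)+o(1)$, locally uniformly in $t$.

Let $\omega_1=\e^{-X/\rho-\varepsilon|x|/2}$ with $\varepsilon\le1/\rho$. Over the distance $\rho$, both weights vary by a factor bounded by an absolute constant. So $K$ is small for both when $\rho$ and $R$ are large. Conditions (W1) and (W2) hold for small $\varepsilon$. By \eqref{gain}, the new $y$ has $\db y\in E_{t+1/\rho}$. Since $\rho$ is locally uniform in $t$, finitely many corrections give $\db y\in E_t$ for any prescribed $t$.

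\emph{Step 5: reaching the next level.} Now replace $D^n$ by $C_n$ with radius $A/(\kappa x)$, keep $f\circ\varphi_\tau$, and take $\sigma=\pi_{\tau_0}(t)x^{m_0}$. Let
\[
\omega_1=\exp\big(-\tfrac12(\kappa^+-\kappa)X^2-(\mu^+-\mu)X\ln|x|+C_1X-\tfrac12\varepsilon|x|\big).
\]
We choose $t$, $\varepsilon$, $C_1$ and $R$ in this order. Outside $\Omega+2$ we have $X^2+X\ln|x|=o(|x|)$ as $x\to\infty$, so (W1) holds. Condition (W2) follows from \eqref{state} and \eqref{gap} for small $\varepsilon$ and large $C_1$.

By \eqref{gap}, both weights vary by a factor less than $3$ between the centre of one of the circles and its points. By the choice of $A$, the term $\tau_0$ therefore contributes at most $3/20+o(1)$ to the norm of $K$. Write $\langle\ell\rangle=\ell_1X+\ell_2\ln|x|$ for $\ell\in\R^2$. A term $\tau\ne\tau_0$ contributes at most
\begin{align*}
&C\exp\big(\langle\ell_\tau(\lambda)-\ell_{\tau_0}(\lambda)\rangle-th_\tau\big)&&\text{for }\omega_0,\\
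&C\exp\big(\langle\ell_\tau(\lambda^+)-\ell_{\tau_0}(\lambda^+)\rangle+(C_1-t)h_\tau\big)&&\text{for }\omega_1,
\end{align*}
where $C$ does not depend on $t$ or $C_1$. For the second bound we used
\[
\frac{\omega_1(\varphi_\tau(x))}{\omega_1(x)}\le C\exp\big(-h_\tau\langle\lambda^+-\lambda\rangle+C_1h_\tau\big).
\]
A term that is off the relevant edge contributes $o(1)$. The other terms on the edge at $\lambda$ have $h_\tau>0$, so they are small for large $t$. The other terms on the edge at $\lambda^+$ have $h_\tau<0$ by \eqref{edge}, so they are small for large $C_1-t$.

Thus $K$ is small for both weights, and \eqref{gain} gives $\db y\in V(\lambda,\lambda^+)$. We let $y_\lambda$ be the sum of all the corrections.
\end{proof}

\section{From the tower to a holomorphic solution}\label{S:slopes}

We now normalise so that the smallest $h_\tau$ is $0$ and the corresponding germ is the identity. The terms with $h_\tau>0$ are called \emph{retarded}. Let $k_1<\dots<k_r$ be the slopes, and put $k_{r+1}=\infty$. Call $y$ \emph{asymptotic} if $y-y_0\prec\e^{-nX}$ for all $n$. Call it a \emph{$k$-solution} if, in addition, $\db y$ and $\bF(y)$ are $k$-flat.

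\begin{proposition}\label{P:slopes}
There is $t_0$, independent of the direction, such that the following hold for $t\ge t_0$.
\begin{enumerate}
\item[(a)] Let $y$ be asymptotic on $Q_M$, with $\db y,\bF(y)\prec\e^{-3t(X^2-Y^2)}$. Then there is a $k_1$-solution $\tilde y$ on $Q_{M+1}$ with $\tilde y-y\prec\e^{-t(X^2-Y^2)}$.
\item[(b)] If $y,\tilde y$ are $k_1$-solutions on $Q_M$ with $\tilde y-y\prec\e^{-t(X^2-Y^2)}$, then $\tilde y-y$ is $k_1$-flat on $Q_{M+1}$.
\item[(c)] Let $k<k'$ be consecutive among $k_1,\dots,k_{r+1}$, and suppose that the direction $0$ is not singular for $k$. If $y$ is a $k$-solution on a strip $S_k(\varepsilon_0)$, then on some $S_k(\varepsilon_1)$ there is a $k'$-solution $\tilde y$ such that $\tilde y-y$ is $k$-flat.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat (a) and (b) as Case I, with $k'=k_1$, and (c) as Case II, with $p=k'/k$.

\emph{Step 1: the weights.} We use a variable $w$ and the following functions, where $H_+=\max(H,0)$.
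\[
\begin{array}{c|c|c}
&\text{Case I}&\text{Case II}\\\hline
w&x&\e^{kx}\\
H_0&X^2-Y^2&\Re w+\varepsilon|\Im w|\\
H&X-|Y|-(M+\frac12)\sqrt X-R&H_0-|w|^{\vartheta}-R\\
\Theta&\min(H_+,1)\,\e^{k'X}&H_+^{\,p}\\
\rho(w)&A_1\e^{-k'w}&A_1w^{1-p}
\end{array}
\]
Here $\max(0,1-1/k)<\vartheta<1$. Put
\[
\omega_0=\e^{-cH_0},\qquad\omega_1=\omega_0\,\e^{-\Theta/A_1}.
\]
We take $c=2t$ in (a) and $c=t$ in (b). In (c) we take $\varepsilon$ and $c$ small. After that we choose $A_1$ large, and finally $R$ large. If $k'=\infty$, then $\rho$ is not needed, and we put $\omega_1=\omega_0$ for $H\le0$ and $\omega_1=0$ for $H>0$.

We work on $U=\{H>-2\}$, where $\omega_0$ decays faster than every power of $z$. Now $o(1)$ refers to $R\to\infty$, and $\db$ and convolutions refer to $w$. Let $\chi$ have bounded gradient, with $\chi=1$ for $H\ge0$ and $\chi=0$ for $H\le-1$.

\emph{Step 2: the dominant operator.} Let $m_0$ be the largest $m$ that maximises $km-i_m$; in Case I use any $k\in(0,k_1)$ here. Then $i_m-i_{m_0}\ge k'(m-m_0)$ for $m>m_0$, and there are no such $m$ if $k'=\infty$.

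In Case I put $\sigma=\gamma_{m_0}z^{i_{m_0}}$ and $\xi_n=\theta_n=0$ for $1\le n\le m_0$. In Case II put $\sigma=\gamma_{m_0}z^{i_{m_0}}(kw)^{m_0}$, and let $\xi_1,\dots,\xi_{m_0}$ be the roots of $P_k$. No root is positive, so there are $|\theta_n|<\pi/2$ with $\Re(\xi_n\e^{\iu\theta_n})\le0$.

Take any coefficients $\tilde L_\tau=\gamma_\tau z^{i_\tau}(1+o(1))$. On holomorphic functions, the terms that are not retarded give
\begin{equation}\label{dominant}
\frac1\sigma\sum_m\tilde L_mD^m=\prod_{n=1}^{m_0}(\partial_w+\xi_n)+\sum_{n\le m_0}\epsilon_n\partial_w^n+\sum_{n>m_0}\bigO\big(|\rho/A_1|^{n-m_0}\big)\partial_w^n .
\end{equation}
Here $\epsilon_n=o(1)$, except that we only have $\epsilon_n=\bigO(1)$ for $n<m_0$ in Case I.

Let $\Delta_n=\partial_{\theta_n}+\xi_n$, where $\partial_\theta f(w)=\e^{-\iu\theta}\frac{\rm d}{{\rm d}s}f(w+s\e^{\iu\theta})|_{s=0}$, and let $\Delta=\Delta_1\cdots\Delta_{m_0}$. These operators commute with each other and with $\db$. On decaying functions,
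\[
\Delta_n^{-1}f(w)=-\e^{\iu\theta_n}\int_0^\infty\exp\big(s\xi_n\e^{\iu\theta_n}\big)f\big(w+s\e^{\iu\theta_n}\big)\,{\rm d}s .
\]
Along these rays $H$ and $\Theta$ do not decrease. The function $H_0$ increases at rate $2X$ in Case I. In Case II its rate is at least $\cos\theta_n-\varepsilon>0$. So for both weights the norm of $\Delta_n^{-1}$ is $o(1)$ in Case I, and is bounded independently of $A_1$ and $R$ in Case II.

\emph{Step 3: replacing derivatives by averages.} We define operators $\tilde J_\tau$ that agree with $J_\tau$ on holomorphic functions. First express $J_\tau$ in terms of $\partial_w$.

If $\tau$ is not retarded and $n\le m_0$, write $\partial_w^n$ as a linear combination of the products $\prod_{l\le j}(\partial_w+\xi_l)$, $0\le j\le n$, and replace each of these by $\Delta_1\cdots\Delta_j$. For $n>m_0$, apply $C_{n-m_0}$ with radius $\rho(w)$ to the replacement of $\partial_w^{m_0}$. In retarded terms, replace $\partial_w^n$ by $C_n$ with the constant radius $\frac15\min_{h_\tau>0}h_\tau$.

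Then $N_\tau=\tilde J_\tau\Delta^{-1}$ is an average with holomorphic kernel. We claim that
\begin{equation}\label{K}
K=1-\sigma^{-1}\sum_\tau\tilde L_\tau N_\tau
\end{equation}
is small for $\omega_0$ and $\omega_1$ on $\{H\ge-1\}$.

The product in \eqref{dominant} cancels the $1$, and the terms $\epsilon_n$ contribute $o(1)$. On the circles of radius $|\rho(w)|$, the function $\Theta$ varies by $\bigO(A_1)$ and $H_0$ varies by $o(1)$. So both weights vary by bounded factors, and the last sum in \eqref{dominant} contributes $\bigO(1/A_1)$.

It remains to treat a retarded term. Let $w'$ be a point on its circle. In Case I we have $w'=w+h_\tau+\delta$ with $|\delta|\le h_\tau/5+o(1)$. Hence $H$ and $\Theta$ do not decrease from $w$ to $w'$, and $H_0(w')\ge H_0(w)+h_\tau X$. The contribution is $\bigO(\exp((i_{m_0}-ch_\tau)X))$. This is $o(1)$ if we choose $t_0$ with $t_0h_\tau>i_{m_0}$ for all retarded $\tau$.

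In Case II we have $w'=\Lambda w+o(|w|^\vartheta)$ with $\Lambda=\e^{kh_\tau}>1$. Since $H_0\ge|w|^\vartheta$ on $U$,
\[
H_0(w')-H_0(w)\ge(\Lambda-1-o(1))|w|^\vartheta,\qquad H(w')-H(w)\ge(\Lambda-\Lambda^\vartheta-o(1))|w|^\vartheta>0 .
\]
The resulting decay of the weights beats the powers of $w$ in the kernel. This proves the claim.

\emph{Step 4: proof of (a) and (c).} By the hypotheses and (C2), both $\sigma^{-1}F(z,\tilde Jy)$ and $\Delta\db y$ are $o(1)\,\omega_0$. On the unit ball of $B(\omega_0)$, consider
\[
v\longmapsto\chi\,T(v),\qquad T(v)=v-\sigma^{-1}F\big(z,\tilde Jy+Nv\big).
\]
The arguments of $F$ differ from $Jy_0$ by less than any power of $z$. So the derivative of $T$ has the form \eqref{K}, with $\tilde L_\tau=(\partial_\tau F)(z,\tilde Jy+Nv)$. Hence the map is a contraction of the ball. Its iterates converge to a fixed point $v$, and their $\db$-derivatives converge in $B(\omega_0)$ as well.

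Put $u=\Delta^{-1}v$ and $\beta=\Delta\db y+\db v$. Then $F(z,\tilde J(y+u))=0$ for $H\ge0$. Since $\db\tilde J_\tau(y+u)=N_\tau^\sharp\beta$, applying $\db$ to $v=\chi T(v)$ gives
\[
\beta-\chi K^\sharp\beta=(1-\chi)\Delta\db y+(\db\chi)\,T(v).
\]
The right-hand side is supported in $\{H\le0\}$, where $\omega_1=\omega_0$. By \eqref{neumann}, $\beta\in B(\omega_1)$. Therefore $\db\,\Delta_1\cdots\Delta_j(y+u)\in B(\omega_1)$ for $0\le j\le m_0$.

Let $\tilde y=(y+u)*\varrho$. On a neighbourhood of $Q_{M+1}$ in Case I, and on a smaller strip $S_k(\varepsilon_1)$ in Case II, we have $\omega_1\le\exp(-c'\e^{k'X})$ for some $c'>0$, or $\omega_1=0$ if $k'=\infty$. So $\db\tilde y$ is $k'$-flat there, and (C3) gives the stated bound for $\tilde y-y$. By (C2) and (C3), the functions $J_\tau\tilde y-\tilde J_\tau\tilde y$ and $\tilde J_\tau\tilde y-\tilde J_\tau(y+u)$ obey $k'$-flat bounds. Hence so does $\bF(\tilde y)$. By (C1), it is $k'$-flat.

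\emph{Step 5: proof of (b).} Put $v=\Delta(\tilde y-y)\in B(\omega_0)$. By the mean value formula,
\[
(1-K)v=\sigma^{-1}\big(F(z,\tilde J\tilde y)-F(z,\tilde Jy)\big),
\]
with $K$ of the form \eqref{K}. By (C2), the right-hand side obeys a $k_1$-flat bound, so it lies in $B(\omega_1)$ for large $A_1$. Then $v-\chi Kv\in B(\omega_1)$, and \eqref{neumann} gives $v\in B(\omega_1)$. Apply $\Delta^{-1}$ and (C1).
\end{proof}

\section{Summability and the Stokes phenomenon}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Rotate so that $d=0$. Proposition~\ref{P:tower} gives a tower $(y_\lambda)$ for $\hat y$. The tower that \eqref{expand} produces for $F$ belongs to the zero series. So \eqref{zero}, \eqref{taylor} and \eqref{onQ} give
\[
\db y_{\le\lambda},\ \bF(y_{\le\lambda})\prec\e^{-t(X^2-Y^2)}\quad\text{on }Q_1,\qquad t<\kappa(\lambda)/2 .
\]
For each $\lambda$ with $\kappa(\lambda)>8t_0$, Proposition~\ref{P:slopes}(a) gives a $k_1$-solution $\tilde y_\lambda$ on $Q_2$ with
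\[
\tilde y_\lambda-y_{\le\lambda}\prec\e^{-\kappa(\lambda)(X^2-Y^2)/7}.
\]
By part (b), any two of these differ by a $k_1$-flat function on $Q_3$. So any one of them satisfies (S1) and (S2), and we call it $y^{(0)}$. Applying part (c) to $k_1,\dots,k_r$ in turn gives $y^{(1)},\dots,y^{(r)}$, which satisfy (S2) and (S3). Thus $\hat y$ is summable. Its sum solves \eqref{main} by Theorem~\ref{T:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stokes}]
Changing the direction by $\eta$ translates $Y$ by $\eta$, and $b_\nu(Y+\eta)\le b_\nu(Y)+\kappa(\nu)|\eta Y|+C$. Because of the margin $\varepsilon$ in \eqref{V}, a finite initial part of a tower in the direction $0$ is also one in all nearby directions.

Suppose first that $\lambda$ is the lowest Newton level for which $0$ is singular. Build the tower below $\lambda$ in the direction $0$, and complete the construction in the directions $\pm\eta$ for small $\eta>0$. By uniqueness, the results are $\Sum_{\pm\eta}\hat y$. On the ray $Y=0$, both differ from $y_{<\lambda}$ by $\bigO(\e^{-a_\lambda(X)+CX})$. This is the first estimate.

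Now suppose that $0$ is singular for no Newton level and for none of $k_1,\dots,k_{n-1}$, where $1\le n\le r+1$. Construct $y^{(0)},\dots,y^{(n-1)}$ in the direction $0$. Keep the tower up to a level with $\kappa>8t_0$, and continue it in a nearby direction $\eta$. By Proposition~\ref{P:slopes}(b), the new $y^{(0)}$ differs from the old one by a $k_1$-flat function on some $Q_M$. So $y^{(1)},\dots,y^{(n-1)}$ also serve in the direction $\eta$. It follows that $\Sum_\eta\hat y-y^{(n-1)}$ is $k_n$-flat near the ray $Y=0$. For $n=r+1$ this shows that the sum is locally independent of the direction. For $n\le r$ it gives the second estimate.

If $r=0$, the sum is $y^{(0)}$. It is asymptotic to $\hat y$ on $Q_M$, and hence for all $\arg z$. Finally, $\Sum_{d+2\pi}\hat y=\Sum_d\hat y$ as functions of $z$. If all jumps vanish, the sums glue to a bounded holomorphic function on a punctured disc, and so $\hat y$ converges. The converse follows from Theorem~\ref{T:sum}(a).
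\end{proof}

\section{Examples}\label{S:examples}

In this section $0<q<1$ and $h=-\ln q$.

\emph{The second-order linear equation.} For the equation of \cite{MOD},
\[
zy(zq^{-2})+a(z)y(zq^{-1})-b(z)y(z)=0,\qquad a(0)=b(0)=1,
\]
the only Newton level is $(1/h,0)$, and $P_\lambda(\zeta)=q^2\zeta+q^{1/2}$. There are no slopes, and $\Sigma=\pi+2\pi{\mathbb Z}$. By Appendix~\ref{A:compare} and the growth estimate for the $q$-Borel transform in \cite{MOD}, $\Sum_0\hat y$ is their Gaussian resummation $y_E$.

\emph{A mixed level.} Equation \eqref{panto} can be written as $(D^3+3D^2+2D)y+z^3y(z/q)=0$. Its only Newton level is $(3/h,3/h)$, there are no slopes, and $\Sigma=\frac{2\pi}3{\mathbb Z}$. We obtain three sums, each asymptotic to $\hat y$ for all $\arg z$. The jumps between them are $\bigO\big(\exp(-\frac3{2h}X^2-\frac3hX\ln X+CX)\big)$.

\emph{Both kinds of divergence, with incommensurable rescalings.} The equation
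\[
z^3y'(z)+zy(z)+y(qz)+y\big(q^{\sqrt2}z\big)^2=z
\]
has a unique formal solution $\hat y=z/q+\cdots$ without constant term. There is one Newton level, $(1/h,0)$, with $P_\lambda(\zeta)=\zeta+q^{1/2}$. There is one slope, $k=1$, with $P_k(\xi)=1+\xi$. Hence $\Sigma=\pi+2\pi{\mathbb Z}$, and $\Sum_0\hat y$ continues to a solution that is asymptotic to $\hat y$ for $|\arg z|<\frac32\pi$.

\appendix

\section{Comparison with known sums}\label{A:compare}

We prove Theorem~\ref{T:sum}(b) for $d=0$.

\emph{Multisummation.} We use the definition in \cite{MR}. A series is $(k_1,\dots,k_r)$-summable in the direction $0$ if there are finite families of holomorphic functions on sectors, all asymptotic to the series, with the following properties. The sectors of family $0$ cover all directions. For $n\ge1$, those of family $n$ cover the closed arc $|\arg z|\le\pi/(2k_n)$. Within family $n$, differences are exponentially small of order $k_{n+1}$, and they vanish for $n=r$. Members of families $n$ and $n-1$ differ by exponentially small functions of order $k_n$. The last family is the multisum.

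Glue each family with a partition of unity in $\arg z$. This gives functions $f^{(n)}$ that satisfy (S2) and (S3), with $f^{(0)}\in\A$. The tower with $f_0=f^{(0)}$ and all other terms zero satisfies \eqref{tower} and (S1).

\emph{The Gaussian $q$-Laplace transform.} Let $h=-\ln q$ and $\hat f=\sum c_nz^n$. Summability in the sense of \cite{Z99} means the following. The series $B(\eta)=\sum c_n\e^{-hn^2/2-n\eta}$ converges for $\Re\eta\ge R$, and continues to a strip $|\Im\eta|\le\varepsilon$, where $|B(\eta)|\le C\exp((\Re\eta)^2/2h+C|\Re\eta|)$. The sum is
\[
f(x)=\frac1{\sqrt{2\pi h}}\int_{-\infty}^\infty B(\eta)\,\e^{-(x-\eta)^2/2h}\,{\rm d}\eta .
\]
The substitution $t=\sqrt q\,\e^{-\eta}$ turns this into the transform $\mathcal L_{q,E}$ of \cite{MOD}.

Put $\lambda=(1/h,0)$, and let $f_0(x)$ be the same integral taken only over the half-line from $R+\iu Y$ to $+\infty+\iu Y$. Then $f_0$ is single-valued in $z$, and termwise integration shows that it is asymptotic to $\hat f$ with all its derivatives. Integration by parts gives
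\[
\db f_0=\frac{B(R+\iu Y)}{2\sqrt{2\pi h}}\,\e^{-(X-R)^2/2h}\in V(0,\lambda).
\]
By Cauchy's theorem, $f-f_0$ is the integral along the path from $-\infty\pm\iu\varepsilon$ through $R\pm\iu\varepsilon$ to $R+\iu Y$, where $\pm$ is the sign of $Y$. Hence
\[
f-f_0=\bigO\Big(\exp\Big(\frac{-X^2+(|Y|-\varepsilon)^2}{2h}+CX\Big)\Big),
\]
and $f-f_0\in V(\lambda,\lambda)$ by (C1). So $f_0$ and $f_\lambda=f-f_0$, followed by zeros, form a tower on the scale generated by $\lambda$. Definition~\ref{D:sum} holds with $r=0$ and $f^{(0)}=f$.

\section{A coefficient bound}\label{A:bound}

For a single rescaling, a sharper form of the next bound is in \cite{Z98}.

\begin{lemma}
If $\hat y=\sum c_nz^n$ solves the prepared equation \eqref{prepared}, then $|c_n|\le\e^{C_0n^2}$ for some $C_0>0$ and all $n\ge1$. Consequently, $\hat y$ is the Taylor series of some $y_0\in\A$.
\end{lemma}

\begin{proof}
Let $i=\min i_\tau$, and let $p_n=\sum_{l<n}c_lz^l$. For $n>i$, the coefficient of $z^{n+i}$ in $\bF(\hat y)=0$ gives
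\[
c_n\sum_{i_\tau=i}\gamma_\tau(-n)^{m_\tau}\e^{-h_\tau n}=-[z^{n+i}]\,\bF(p_n).
\]
The pairs $(h_\tau,m_\tau)$ are distinct, so one term dominates the sum on the left. Its modulus is therefore at least $C^{-n}$ for large $n$.

The right-hand side is a polynomial in $c_1,\dots,c_{n-1}$. Replace $F$ and the $\varphi_\tau$ by majorants, and every $c_l$, $l\ge1$, by $1$. This gives a convergent series that does not depend on $n$. Hence the moduli of the coefficients of the polynomial add up to at most $C^n$.

Each monomial $c_{l_1}\cdots c_{l_s}$ has $l_j\le n-1$ and $\sum l_j\le n+i$. For large $n$, convexity gives
\[
\sum l_j^2\le(n-1)^2+(i+1)^2\le n^2-n .
\]
So the bound for smaller indices implies $|c_n|\le C^{2n}\e^{C_0(n^2-n)}$. The induction closes if $C_0\ge2\ln C$ and $C_0$ is large enough for the initial terms.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
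\[
y_0=c_0+\sum_{n\ge1}c_nz^n\chi(X-4C_0n).
\]
The $n$th term is $\bigO(\e^{-3nX/4})$, and each derivative costs at most a factor $\bigO(n)$. So $y_0$ is smooth at $z=0$, with Taylor series $\hat y$. Only terms with $X-1\le4C_0n\le X$ contribute to $\db y_0$. Hence $\db y_0\prec\e^{-cX^2}$.
\end{proof}

\end{document}
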